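\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathfrak D}
\newcommand{\tA}{\widetilde A}
\newcommand{\tR}{\widetilde R}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[A resolvent identity and the adiabatic decomposition]
{A resolvent identity and a short proof of the adiabatic decomposition
of the zeta-determinant of a Dirac Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, in every dimension, of the theorem of Park--Wojciechowski
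and Lee on the adiabatic decomposition of the zeta-determinant of a Dirac
Laplacian with the Atiyah--Patodi--Singer boundary condition. Cutting the manifold
changes the resolvent of the Dirac operator, and the Leibniz rule shows that this
change factors exactly through the corresponding change on the infinite cylinder.
The latter is a direct sum of explicit operators of rank at most two. One contour
integral then gives the theorem, with an exponentially small remainder.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be a formally self-adjoint Dirac operator on a Hermitian Clifford module
bundle $E$ over a closed oriented Riemannian manifold $M$ of dimension $m$. Let a
hypersurface $Y$ divide $M$ into two compact pieces $M_1$ and $M_2$. All structures
are taken to be products on a collar $[-1,1]\times Y$, whose negative half lies in
$M_1$. Thus on the collar
\[
\D=G(\partial_u+B),\qquad G^*=-G,\quad G^2=-1,\quad B^*=B,\quad GB=-BG,
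\]
where the bundle map $G$ and the Dirac operator $B$ on $Y$ are independent of the
normal coordinate $u$.

Stretching the collar produces the manifolds
\[
M_{1,r}=M_1\cup([-r,0]\times Y),\qquad M_{2,r}=([0,r]\times Y)\cup M_2,\qquad
M_r=M_{1,r}\cup_{Y_0}M_{2,r},
\]
where $Y_0=\{0\}\times Y$. The product region of $M_r$ is
$N=[-r-1,r+1]\times Y$. Attaching a half-infinite cylinder to $M_i$ produces
$M_{i,\infty}$. We keep the letter $\D$ for the differential operator on all these
manifolds, and add a subscript when needed. An \emph{extended $L^2$-solution} on
$M_{i,\infty}$ is a non-zero solution of $\D\phi=0$ which on the cylinder is the sum
of an $L^2$-section and a $u$-independent element of $\Ker B$. The second summand may
be zero.

Let $P_<,P_\le,P_>,P_\ge$ be the spectral projections of $B$ for the negative,
non-positive, positive and non-negative eigenvalues. We write $\D_{M_{i,r},P}$ for
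$\D$ with domain $\{\phi\in H^1(M_{i,r})\mid P(\phi|_{Y_0})=0\}$. For a non-negative
operator $\Delta$ with non-zero eigenvalues $\mu_k$, put
$\zeta_\Delta(s)=\sum_k\mu_k^{-s}$ and $\log\Det\Delta=-\zeta_\Delta'(0)$.
Besides interior elliptic estimates and Rellich's theorem, we use the following two
standard facts, on which the definition of the determinants rests.
\begin{itemize}
\item[(F1)] The Atiyah--Patodi--Singer (APS) operators $\D_{M_{1,r},P_<}$ and
$\D_{M_{1,r},P_\le}$ are closed Fredholm operators with smooth eigensections, and each
is the adjoint of the other. The same holds for $\D_{M_{2,r},P_>}$ and
$\D_{M_{2,r},P_\ge}$. In particular they are self-adjoint if $\Ker B=0$
(\cite{APS}, \cite{BB}, \cite{BW}).
\item[(F2)] If $\Ker B=0$, the zeta functions of $B^2$, $\D_{M_r}^2$,
$\D^2_{M_{1,r},P_<}$ and $\D^2_{M_{2,r},P_>}$ converge absolutely for $\re s>m/2$,
extend meromorphically to $\mathbb C$, and are regular at $s=0$
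(\cite{Se}, \cite{GS}).
\end{itemize}

Suppose that $\Ker B=0$. We compare the uncut and the cut operator on $L^2(M_r)$,
\[
A=\D_{M_r},\qquad \tA=\D_{M_{1,r},P_<}\oplus\D_{M_{2,r},P_>},
\]
with their counterparts $A_Z$ and $\tA_Z$ on the cylinder $Z=\mathbb R\times Y$.
Both of these act by $G(\partial_u+B)$. The domain of $A_Z$ is $H^1(Z)$. The domain
of $\tA_Z$ consists of the sections which are $H^1$ on each side of $Y_0$ and satisfy
$P_<\phi(0^-)=0$ and $P_>\phi(0^+)=0$. Since $M_r$ and $Z$ share $N$, both $L^2(M_r)$
and $L^2(Z)$ are subspaces of
\[
\mathcal H=L^2(N)\oplus L^2(M_r\setminus N)\oplus L^2(Z\setminus N).
\]
Let $R=(A-z)^{-1}$, and let $\tR,R_Z,\tR_Z$ be the resolvents of the other three
operators. We extend all four by zero to $\mathcal H$ and put
\[
K(z)=R-\tR,\qquad K_Z(z)=R_Z-\tR_Z .
\]
Choose a smooth function $\chi(u)$ supported in $(-r-1,r+1)$ with $0\le\chi\le1$,
$|\chi'|\le2$ and $\chi=1$ on $[-r,r]$. The commutator $c=[\D,\chi]=G\chi'$ is a
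bounded multiplication operator. Our proof is based on the following identity.

\begin{theorem}\label{identity}
If $\Ker B=0$ and $z$ belongs to the resolvent sets of the four operators, then
\[
K=(\chi-Rc)\,K_Z\,(\chi+c\tR).
\]
\end{theorem}

The middle factor can be computed by hand. Let $0<\lambda_1\le\lambda_2\le\cdots$ be
the positive eigenvalues of $B$, with orthonormal eigensections $e_j$. Since
$BGe_j=-\lambda_jGe_j$, we have
\[
\zeta_{B^2}(s)=2\sum_j\lambda_j^{-2s},\qquad L^2(Z)=\bigoplus_jH_j,\qquad
H_j=\{fe_j+g\,Ge_j\mid f,g\in L^2(\mathbb R)\}.
\]
Let $\theta$ be the orthogonal projection of $\mathcal H$ which replaces a section by
zero on $[-r,r]\times Y$. All powers and square roots below are principal values.

\begin{theorem}\label{cylinder}
Let $\Ker B=0$, $|\re z|<\lambda_1$ and $\kappa_j=\sqrt{\lambda_j^2-z^2}$. Then
$K_Z(z)=\bigoplus_jK_j(z)$, where $K_j(z)$ is an operator of rank at most two on
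$H_j$, and
\begin{gather}
\|\theta K_j(z)h\|=e^{-r\re\kappa_j}\,\|K_j(z)h\|\qquad(h\in H_j),\label{decay}\\
\Tr K_j(z)=\frac1{\lambda_j}\,\tau\Bigl(\frac z{\lambda_j}\Bigr),\qquad
\tau(w)=\frac{w}{(1-w^2)\bigl(1+\sqrt{1-w^2}\,\bigr)}.\label{trace}
\end{gather}
\end{theorem}

Because $1-\chi$ and $c$ vanish on $[-r,r]\times Y$, these two theorems show that
$K-K_Z$ is exponentially small in trace norm as long as $R$ and $\tR$ stay bounded.
Proposition \ref{gap} derives this boundedness, and also $\Ker B=0$, from the absence
of extended $L^2$-solutions. Integrating over $z$, we obtain the main theorem.

\begin{theorem}\label{main}
Suppose that $\D$ has no extended $L^2$-solution on $M_{1,\infty}$ or on
$M_{2,\infty}$. Then $B$ is invertible, the three Laplacians below are invertible for
large $r$, and as $r\to\infty$
\[
\log\Det\D^2_{M_r}-\log\Det\D^2_{M_{1,r},P_<}-\log\Det\D^2_{M_{2,r},P_>}
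=-\log2\cdot\zeta_{B^2}(0)+O(e^{-\lambda_1r/2}).
\]
\end{theorem}

The limit in Theorem \ref{main} is due to Park and Wojciechowski \cite{PW} for odd $m$
and to Lee \cite[Theorem 1.5]{L2} for all $m$. The proof in \cite{PW} follows the
method of Douglas and Wojciechowski \cite{DW}. It uses Gaussian heat kernel bounds
uniform in $r$, a Duhamel parametrix, separate estimates for small and large time, an
auxiliary chiral boundary problem, and a computation with the APS heat kernel of the
cylinder. The proof in \cite{L2} uses the gluing formula of Burghelea, Friedlander and
Kappeler \cite{BFK}, together with the value of its constant and the adiabatic theorem
for the Dirichlet condition from \cite{L1}. It also needs a comparison formula on the
cylinder, whose constant is found from an asymptotic expansion. Later, Loya and Park
\cite{LP} proved gluing formulas which hold without stretching. For the Dirichlet
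condition, Kirsten and Loya \cite{KL} decomposed the whole zeta function up to an
exponentially small entire function, using the $b$-calculus and Dirichlet-to-Neumann
operators. Formula \eqref{zeta} below is an APS counterpart of their result.

The plan of reducing to the cylinder with the help of a uniform spectral gap comes from
\cite{DW} and \cite{PW}. The simplification here is that Theorem \ref{identity} carries
out the whole reduction algebraically. The only estimate needed on $M_r$ is the bound on
the norm of a resolvent given by the spectral theorem. No heat kernel,
Dirichlet-to-Neumann operator or auxiliary boundary problem appears.

The individual tools are classical. Formula \eqref{leibniz} is the geometric resolvent
equation of spectral and scattering theory. Combining such equations to factor a
difference of resolvents is in the spirit of an identity of Vodev \cite{V}, and the
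contour integral for complex powers goes back to Seeley \cite{Se}. Proposition \ref{gap}
is also known (\cite{DW}, \cite{Mu}, \cite{CLM}). We prove it so that the argument
depends on no earlier adiabatic result.

\section{Proof of Theorem \ref{identity}}

Let $T_1,T_2$ be two of our four operators, with resolvents $R_1,R_2$. In each of the
three cases
\[
(T_1,T_2,\eta)=(A,A_Z,\chi),\qquad(\tA_Z,\tA,\chi),\qquad(A,\tA,1-\chi^2),
\]
multiplication by $\eta$ maps $\Dom T_2$ into $\Dom T_1$. In the first two cases this
holds because $\chi$ is supported in the interior of $N$, equals $1$ near $Y_0$, and
the two operators impose the same condition at $Y_0$. In the third case it holds
because $1-\chi^2$ vanishes near $Y_0$. The Leibniz rule gives
$(T_1-z)\eta\phi=\eta(T_2-z)\phi+G\eta'\phi$ for $\phi\in\Dom T_2$. Taking
$\phi=R_2h$ and applying $R_1$, we get
\begin{equation}\label{leibniz}
\eta R_2=R_1(\eta+G\eta'R_2).
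\end{equation}
In the three cases this reads
\[
(\chi-Rc)R_Z=R\chi,\qquad \tR_Z(\chi+c\tR)=\chi\tR,\qquad
R-\tR=R\chi^2-\chi^2\tR+2R\chi c\tR .
\]
Therefore
\[
(\chi-Rc)(R_Z-\tR_Z)(\chi+c\tR)=R\chi(\chi+c\tR)-(\chi-Rc)\chi\tR=R-\tR,
\]
which is Theorem \ref{identity}. \qed

\section{Computation of the cylinder term}

Throughout this section $\Ker B=0$. We first check that the resolvents in Theorem
\ref{cylinder} exist.

\begin{lemma}\label{model}
The operators $A_Z$ and $\tA_Z$ are direct sums of self-adjoint operators on the
spaces $H_j$. On both domains $\|\D\phi\|\ge\lambda_1\|\phi\|$.
\end{lemma}

\begin{proof}
On either domain, integration by parts in $u$ gives
\begin{equation}\label{energy}
\begin{split}
\|\D\phi\|^2&=\|\partial_u\phi\|^2+\|B\phi\|^2
+\langle B\phi(0^-),\phi(0^-)\rangle-\langle B\phi(0^+),\phi(0^+)\rangle\\
&\ge\|\partial_u\phi\|^2+\|B\phi\|^2,
\end{split}
\end{equation}
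since the two boundary terms cancel for $A_Z$ and are both non-negative for $\tA_Z$.
This proves the lower bound.

Write $\lambda=\lambda_j$ and identify $fe_j+g\,Ge_j$ with the column $(f,g)$.
On $H_j$ we have
\[
\D=\begin{pmatrix}0&-\partial_u+\lambda\\ \partial_u+\lambda&0\end{pmatrix},
\]
and the conditions defining $\tA_Z$ are $g(0^-)=0$ and $f(0^+)=0$. The off-diagonal
entries are adjoint to each other on $H^1(\mathbb R)$. They are also adjoint to each
other on a half-line, if one has domain $H^1$ and the other $H^1_0$. So the blocks of
both operators are self-adjoint. The direct sum of the blocks extends $A_Z$,
respectively $\tA_Z$. Its domain is no larger, by \eqref{energy} applied to each block,
because the right side of \eqref{energy} is equivalent to the square of the $H^1$-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cylinder}]
The decomposition of $K_Z$ follows from Lemma \ref{model}. Fix $j$, write
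$\lambda=\lambda_j$ and $\kappa=\kappa_j$, and put $\rho=z/(\lambda+\kappa)$. Note that
$\re\kappa>0$. The $L^2$-solutions of $(\D-z)\phi=0$ on the two half-lines are the
multiples of
\[
a=1_{u<0}\,e^{\kappa u}\binom{\rho}{1},\qquad b=1_{u>0}\,e^{-\kappa u}\binom{1}{\rho}.
\]
For $h\in H_j$, the section $K_jh=R_Zh-\tR_Zh$ solves this equation away from $u=0$.
The second component of $\tR_Zh$ vanishes at $0^-$ and the first vanishes at $0^+$.
Hence
\[
K_jh=(R_Zh)_2(0)\,a+(R_Zh)_1(0)\,b .
\]
This gives the rank bound and \eqref{decay}, and it shows that
$\Tr K_j=(R_Za)_2(0)+(R_Zb)_1(0)$.

On $H_j$ we have $R_Z=(\D+z)(-\partial_u^2+\kappa^2)^{-1}$, which has the kernel
\[
\frac{e^{-\kappa|u-v|}}{2\kappa}
\begin{pmatrix}z&\lambda+\kappa\sgn(u-v)\\ \lambda-\kappa\sgn(u-v)&z\end{pmatrix}.
\]
Consequently
\[
(R_Za)_2(0)=(R_Zb)_1(0)=\frac{z+(\lambda-\kappa)\rho}{4\kappa^2}
=\frac{\lambda z}{2\kappa^2(\lambda+\kappa)},
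\]
and adding the two terms gives \eqref{trace}.
\end{proof}

The factor $\log2$ in Theorem \ref{main} comes from the following integral.

\begin{lemma}\label{constant}
For $0<\varepsilon<1$ and $\re s>-\frac12$, the integral
\[
F(s)=\frac1{2\pi i}\int_{\varepsilon-i\infty}^{\varepsilon+i\infty}w^{-2s}\tau(w)\,dw
\]
is holomorphic in $s$ and independent of $\varepsilon$. Moreover $F(0)=0$ and
$F'(0)=\log2$.
\end{lemma}

\begin{proof}
In the strip $|\re w|<1$ the function $\tau$ is holomorphic, and it is $O(|w|^{-2})$ at
infinity. This gives the first assertion. For $|s|<\frac12$ we may move the contour to
the imaginary axis. Pairing $w=iy$ with $w=-iy$, we find
\[
F(s)=\frac{\sin\pi s}{\pi}\int_0^\infty
\frac{y^{1-2s}\,dy}{(1+y^2)\bigl(1+\sqrt{1+y^2}\,\bigr)} .
\]
So $F(0)=0$, and the substitution $x=\sqrt{1+y^2}$ gives
\[
F'(0)=\int_1^\infty\frac{dx}{x(1+x)}=\log2 .\qedhere
\]
\end{proof}

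\section{Proof of Theorem \ref{main}}

By Proposition \ref{gap} below and Lemma \ref{model}, we have $\Ker B=0$, and there are
$0<\delta\le\lambda_1/2$ and $r_0\ge1$ such that for $r\ge r_0$ none of the four
operators has spectrum in $(-2\delta,2\delta)$. Let $r\ge r_0$. We write $\|\cdot\|_1$
for the trace norm and $C$ for constants independent of $r$ and $z$.

Let $z=\pm\delta+iy$ with $y$ real. Then all four resolvents have norm at most
$1/|z|\le1/\delta$, and
\[
\re\kappa_j\ge\bigl(\re(\kappa_j^2)\bigr)^{1/2}=(\lambda_j^2-\delta^2+y^2)^{1/2}
\ge\tfrac12(\lambda_j+|y|).
\]
Since $K_j$ has rank at most two and norm at most $2/|z|$, \eqref{decay} gives
\begin{equation}\label{tail}
\|\theta K_Z(z)\|_1\le\frac4\delta\sum_je^{-r(\lambda_j+|y|)/2}
\le Ce^{-\lambda_1r/2}e^{-|y|/2}.
\end{equation}
Here we used $r\ge1$ and $\sum_je^{-\lambda_j/2}<\infty$, which follows from (F2). The
same bound holds for $K_Z(z)\theta=(\theta K_Z(\bar z))^*$. Both operators are
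continuous in $y$ in trace norm, being uniformly convergent sums of continuous families
of rank at most two.

Put $L=\chi-1-Rc$ and $\tL=\chi-1+c\tR$. These operators have norm at most
$1+2/\delta$, and they satisfy $L=L\theta$ and $\tL=\theta\tL$. Theorem \ref{identity}
says that $K=(1+L)K_Z(1+\tL)$, that is,
\[
K-K_Z=L\,(\theta K_Z)\,(1+\tL)+(K_Z\theta)\,\tL .
\]
Hence $K-K_Z$ is continuous in $y$ in trace norm, and by \eqref{tail}
\begin{equation}\label{error}
\|K(z)-K_Z(z)\|_1\le Ce^{-\lambda_1r/2}e^{-|y|/2}.
\end{equation}

We now pass to zeta functions. For a scalar or operator valued function $\Phi$, set
\[
I_s[\Phi]=\frac1{2\pi i}\int_{\delta-i\infty}^{\delta+i\infty}
z^{-2s}\bigl(\Phi(z)-\Phi(-z)\bigr)\,dz .
\]
On the contour $|z^{-2s}|\le e^{\pi|\im s|}|z|^{-2\re s}$. So by \eqref{error} the
operator $I_s[K-K_Z]$ is of trace class for every $s$. Its trace $h_r(s)$ is an entire
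function which is $O(e^{-\lambda_1r/2})$ uniformly on compact sets. By Cauchy's
estimate,
\begin{equation}\label{h}
h_r'(0)=O(e^{-\lambda_1r/2}).
\end{equation}

Let $\re s>m/2$. For real $x$ with $|x|\ge2\delta$, closing the contour to the right
gives $I_s[(x-z)^{-1}]=|x|^{-2s}$. The integrals of the four resolvents converge in
operator norm, so the spectral theorem gives
\[
I_s[K]=|A|^{-2s}-|\tA|^{-2s}.
\]
This operator is of trace class by (F2), and therefore so is
$I_s[K_Z]=I_s[K]-I_s[K-K_Z]$. The trace of $I_s[K_Z]$ is then the sum of the traces of
its blocks $I_s[K_j]$. Since $\|K_j(z)\|_1\le4/|z|$, each of these traces can be taken
under the integral. By \eqref{trace}, the oddness of $\tau$, the substitution
$z=\lambda_jw$ and Lemma \ref{constant} with $\varepsilon=\delta/\lambda_j$,
\[
\Tr I_s[K_j]=2\lambda_j^{-2s}F(s).
\]
Summing over $j$, we obtain
\begin{equation}\label{zeta}
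\zeta_{\D^2_{M_r}}(s)-\zeta_{\D^2_{M_{1,r},P_<}}(s)-\zeta_{\D^2_{M_{2,r},P_>}}(s)
=F(s)\,\zeta_{B^2}(s)+h_r(s).
\end{equation}
By meromorphic continuation this holds for $\re s>-\frac12$. By Lemma \ref{constant},
the derivative of the right side at $s=0$ is $\log2\cdot\zeta_{B^2}(0)+h_r'(0)$.
Together with \eqref{h}, this proves Theorem \ref{main}. \qed

\medskip

It remains to establish the invertibility statements used at the start of this section.
Their proof relies only on (F1), Lemma \ref{model} and interior elliptic theory.

\begin{proposition}\label{gap}
Suppose that $\D$ has no extended $L^2$-solution on $M_{1,\infty}$ or on
$M_{2,\infty}$. Then:
\begin{enumerate}
\item $\Ker B=0$.
\item There is $\delta>0$ such that, for all large $r$, neither $A$ nor $\tA$ has
spectrum in $(-2\delta,2\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix $r$ and let $T=\D_{M_{1,r},P_\le}$. By (F1), $T^*=\D_{M_{1,r},P_<}$, which is
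an extension of $T$. On the cylinder an element of $\Ker T^*$ has the form
$\sum_{\lambda\ge0}e^{-\lambda u}\psi_\lambda$ with $B\psi_\lambda=\lambda\psi_\lambda$.
If it were non-zero, the same series would continue it to an extended $L^2$-solution on
$M_{1,\infty}$. So $T^*$ is injective, and $T$, having closed range, is surjective. A
surjective operator has no proper injective extension, so $T=T^*$. Every $e\in\Ker B$ is
the boundary value of a smooth section, and this section lies in $\Dom T^*=\Dom T$.
Hence $e=P_\le e=0$.

(2) Both operators have discrete spectrum, by Rellich's theorem. If the assertion fails,
there are $r_n\to\infty$ and eigensections $\phi_n$ of $A$ or $\tA$ on $M_{r_n}$, of
norm one, whose eigenvalues $\nu_n$ tend to $0$. Each compact subset of $M_{i,\infty}$
lies in the interior of $M_{i,r_n}$ for large $n$. By interior elliptic estimates and
Rellich's theorem, a subsequence of $(\phi_n)$ converges in
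$L^2_{\mathrm{loc}}(M_{i,\infty})$ for $i=1,2$. The two limits solve $\D\phi=0$ and have
$L^2$-norm at most one, so they vanish by hypothesis. Thus
$\varepsilon_n=\|\phi_n\|_{L^2(M_1\cup M_2)}$ tends to $0$ along the subsequence.

Now $\chi\phi_n$ lies in the domain of $A_Z$ or of $\tA_Z$, and on $M_{r_n}$ both
$1-\chi$ and $c$ are supported in $M_1\cup M_2$. Lemma \ref{model} gives
\[
\lambda_1(1-\varepsilon_n)\le\lambda_1\|\chi\phi_n\|\le\|\D(\chi\phi_n)\|
=\|\nu_n\chi\phi_n+c\phi_n\|\le|\nu_n|+2\varepsilon_n ,
\]
which is impossible for large $n$.
\end{proof}

\end{document}
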